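\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Expansions for Sinai's walk]{Asymptotic expansions for the annealed law of Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n$ be Sinai's walk, the recurrent nearest-neighbour walk on $\Z$
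in an i.i.d.\ random environment. Under a weak Cram\'er condition on the
environment, we expand the annealed probabilities $\pr(X_n=x)$ to all
orders in $1/\log n$, uniformly in $x$. Each coefficient is a differential
operator applied to the Kesten--Golosov density. We compute the first
correction and so obtain the exact rate of convergence in Sinai's limit
theorem. The whole expansion of the return probability is determined by
two constants.
\end{abstract}

\maketitle

\section{Introduction}
Let $\{\omega_x;x\in\Z\}$ be independent, identically distributed random
variables with values in $[\kappa,1-\kappa]$ for some $\kappa>0$. Given
$\omega$, let $\{X_n;n\ge0\}$ be the Markov chain which starts at $0$ and
jumps from $x$ to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise.
We write $\pr$ for the annealed law, that is, the joint law of $\omega$ and
the chain. Put
\[
    \rho_x:=\frac{1-\omega_x}{\omega_x},\qquad \xi_x:=\log\rho_x,
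\]
and assume throughout that
\[
    \E\xi_0=0,\qquad \sigma^2:=\E\xi_0^2>0 .
\]
The process $X_n$ is then called Sinai's walk. Sinai~\cite{Sinai} proved
that $\sigma^2X_n/\log^2n$ converges in distribution. Kesten~\cite{Kesten}
and Golosov~\cite{Golosov} showed that the limit has the density
\begin{equation}\label{eq:kesten}
    \varphi(u)=\frac2\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}
    \exp\Bigl(-\frac{(2k+1)^2\pi^2}{8}|u|\Bigr).
\end{equation}

This paper determines the error in that limit theorem. We give a complete
asymptotic expansion of
\[
    \pr(X_n=x),\qquad x\in n+2\Z,
\]
which is the analogue for Sinai's walk of the local Edgeworth expansion for
sums of independent variables.

The leading term is due to Devulder~\cite{Devulder}. Answering a question
of Y.~Hu about $\pr(X_{2n}=0)$, he proved that
\begin{equation}\label{eq:devulder}
    \pr(X_n=x)=\frac{2\sigma^2}{\log^2n}\,
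    \varphi\Bigl(\frac{\sigma^2x}{\log^2n}\Bigr)
    +o\Bigl(\frac1{\log^2n}\Bigr)
\end{equation}
uniformly in $x\in n+2\Z$. He also announced a study of rates in the
localization theorems of Sinai and Golosov. We know of no published result
that identifies a further term in \eqref{eq:devulder}. The rates of Geng,
Gradinaru and Tindel~\cite{GGT} concern a different limit, in which the
disorder becomes weak and the walk approaches Brox's diffusion.

Since the small parameter is $1/\log n$, the corrections remain visible at
the times that simulations can reach. Chave and Guitter~\cite{CG} pointed
out in 1998 how little was known about the approach to the limit. For a
potential with steps $\pm1$ on a half-line they computed corrections to the
law of the deepest accessible minimum, and compared these numerically with
the law of the walk. For a Brownian potential, Comtet and Dean~\cite{CD}
gave a representation of the averaged law at an exponential time.

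Expansions to all orders in an inverse logarithm are known for a related
quantity, the Lyapunov exponent of the critical random field Ising chain.
They were proved by Giacomin and Greenblatt~\cite{GG} and by Collin,
Giacomin, Greenblatt and Hu~\cite{CGGH}. That exponent is a stationary
average of a Markov chain. The law of $X_n$ also involves the evolution of
such a chain with killing, up to and beyond its relaxation time.

\subsection{Guide to the paper}
Section~\ref{sec:results} contains the three theorems and an outline of the
method. Section~\ref{sec:prelim} introduces the Riccati chain of the
environment and studies it near the two ends of its state space.
Theorem~\ref{thm:1} is proved in Section~\ref{sec:proof1}, and
Theorems~\ref{thm:2} and~\ref{thm:3} in Section~\ref{sec:proof23}.

\section{Main results}\label{sec:results}

Let $\Theta(t):=\E e^{it\xi_0}$. Our only additional assumption is that,
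for some $c_0,k_0>0$,
\begin{equation}\label{eq:cramer}
    |\Theta(t)|\le 1-c_0|t|^{-k_0},\qquad |t|\ge1 .
\end{equation}
This follows from Cram\'er's condition
$\limsup_{|t|\to\infty}|\Theta(t)|<1$. It also holds for many discrete laws:
it suffices that $\xi_0$ has three atoms $x_1,x_2,x_3$ for which
$(x_1-x_2)/(x_1-x_3)$ is irrational and not a Liouville number.

We write $\gamma$ for Euler's constant and put
\[
    L:=\log n,\qquad \beta:=\frac{\E\xi_0^3}{3\sigma^2}.
\]
The density $\varphi$ is infinitely differentiable on $\R$, including at the
origin; see Section~\ref{sec:proof1}.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:cramer}. There exist smooth functions
$\varphi_0=\varphi,\varphi_1,\varphi_2,\ldots$ and a constant $c>0$ such
that, for every integer $r\ge0$, uniformly in $x\in n+2\Z$,
\begin{equation}\label{eq:thm1}
    \pr(X_n=x)=\frac{2\sigma^2}{L^2}\sum_{k=0}^r\frac1{L^k}\,
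    \varphi_k\Bigl(\frac{\sigma^2x}{L^2}\Bigr)
    +O\Bigl(\frac{e^{-c|x|/L^2}}{L^{r+3}}\Bigr).
\end{equation}
On each of the half-lines $u\ge0$ and $u\le0$, the function $\varphi_k$ is
a finite linear combination of the functions $u^i\varphi^{(j)}(u)$,
$0\le i\le j$. Moreover,
\begin{equation}\label{eq:phi1}
    \varphi_1(u)=-2(b+\gamma)\bigl(u\varphi(u)\bigr)'
    -\beta(1+|u|)\varphi'(u),
\end{equation}
where $b$ is the constant in \eqref{eq:b} below.
\end{theorem}

To define $b$, take independent copies $(A_k,B_k)$ of a pair $(A,B)$ of
positive random variables. Let $W_0=e^y$, $W_k=A_kW_{k-1}+B_k$, and
\[
    b(A,B):=\lim_{y\to\infty}\lim_{k\to\infty}
    \Bigl(\E\Bigl[\frac{A_1\cdots A_k\,e^y}{W_k}\log W_k\Bigr]-y\Bigr).
\]
Then
\begin{equation}\label{eq:b}
    b:=b(\rho_0,1+\rho_0)+b(\rho_0^{-1},\rho_0^{-1}).
\end{equation}
We show in Section~\ref{sec:prelim} that these limits exist. The constant is
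also characterized by a Lyapunov exponent. If $\tau_x$ is the hitting time
of $x$ and $E_\omega$ is the expectation given $\omega$, then, as
$h\to\infty$,
\begin{equation}\label{eq:lyap}
    -\E\log E_\omega\bigl[(1+e^{-h})^{-\tau_1}\bigr]
    =\frac{\sigma^2}{2(h+b)}+O(h^{-\infty}).
\end{equation}
Here and below $O(h^{-\infty})$ means $O(h^{-N})$ for every $N$. Formula
\eqref{eq:lyap} has the same form as the results of \cite{GG,CGGH} for the
Ising chain, where some convolution power of the disorder is assumed to have
a density.

\smallskip

At $x=0$ all coefficients can be written down. Define $\gamma_j$ by
\[
    \frac1{\Gamma(1+z)}=\sum_{j\ge0}\gamma_j\frac{z^j}{j!},
    \qquad\text{so that}\quad
    \gamma_0=1,\quad\gamma_1=\gamma,\quad\gamma_2=\gamma^2-\frac{\pi^2}6 .
\]

\begin{theorem}\label{thm:2}
Assume \eqref{eq:cramer}. For every integer $r\ge0$, as $n\to\infty$ along
even integers,
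\[
    \pr(X_n=0)=\sigma^2\sum_{j=0}^r
    \frac{(-1)^j(j+1)\gamma_j}{(L+b)^{j+2}}+O\Bigl(\frac1{L^{r+3}}\Bigr).
\]
\end{theorem}

Thus the environment enters every order only through $\sigma$ and $b$.
For example,
\[
    \pr(X_n=0)=\frac{\sigma^2}{(L+b+\gamma)^2}
    -\frac{\pi^2\sigma^2}{2L^4}+O(L^{-5}).
\]
The equivalent $\sigma^2/L^2$ is contained in \eqref{eq:devulder}. It is the
counterpart in time of Dyson's singularity of the density of
states~\cite{Dyson}; see Kotowski and Vir\'ag~\cite{KV} and De Moor, Sadel
and Schulz-Baldes~\cite{DSS} for rigorous results on that singularity.

\smallskip

The last theorem concerns the distribution function and the moments. Let
$\mathcal F(u):=\int_{-\infty}^u\varphi(v)\,dv$.

\begin{theorem}\label{thm:3}
Assume \eqref{eq:cramer}. Then, uniformly in $u\in\R$,
\begin{multline}\label{eq:thm3}
    \pr\Bigl(\frac{\sigma^2X_n}{L^2}\le u\Bigr)
    =\mathcal F(u)-\frac{2(b+\gamma)}L\,u\varphi(u)\\
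    -\frac\beta L\bigl((1+|u|)\varphi(u)+\mathcal F(-|u|)\bigr)+O(L^{-2}).
\end{multline}
Moreover, for all integers $j,r\ge0$,
\[
    \E\Bigl[\Bigl(\frac{\sigma^2X_n}{L^2}\Bigr)^j\Bigr]
    =\sum_{k=0}^r\frac1{L^k}\int_\R u^j\varphi_k(u)\,du+O(L^{-r-1}).
\]
\end{theorem}

One correction in \eqref{eq:thm3} is odd and the other is even. Hence the
Kolmogorov distance in Sinai's theorem has exact order $1/\log n$, unless
$\beta=0$ and $b=-\gamma$. Taking $u=0$ gives
\[
    \pr(X_n>0)=\frac12+\frac{\E\xi_0^3}{3\sigma^2\log n}
    +O\Bigl(\frac1{\log^2n}\Bigr).
\]
So for $\beta\ne0$ no other scaling of $X_n$ improves the order. For
$\beta=0$, replacing $L$ by $L+b+\gamma$ in the scaling reduces the distance
to order $1/\log^2n$, which is the size of the atom at zero.

\begin{remark}
Condition \eqref{eq:cramer} excludes lattice laws of $\xi_0$, and in
particular environments with only two values. We prove nothing about these,
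whereas \eqref{eq:devulder} covers them. We expect oscillating coefficients
in the lattice case. Oscillations were observed numerically in~\cite{CG}.
\end{remark}

\subsection{About the method}
We first stop the walk at an independent geometric time with mean $e^h$.
Its law at that time is a functional of a Riccati chain, as in
\cite{Dyson,CD}. On a logarithmic scale this chain is close to a random walk
with steps $\xi_x$ in $[0,h]$. It is reflected at the lower end and killed
at the upper end, and the position $x$ plays the role of its time.

Near each end the chain becomes a half-line chain which does not depend on
$h$. Gluing two half-line problems is an idea of Derrida and
Hilhorst~\cite{DH}, carried out for invariant measures in \cite{GG,CGGH}.
We glue solutions of the resolvent equation, built order by order from
polyharmonic functions. For walks conditioned to stay positive, Denisov,
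Tarasov and Wachtel~\cite{DTW} obtained expansions near the boundary with
polyharmonic coefficients, and Tarasov~\cite{Tarasov} uses such expansions
to reach endpoints on the diffusive scale. In our setting differentiation
turns reflection into killing, so one Green function estimate serves both
ends.

The last step is to return from a geometric time to a fixed time. A
Tauberian theorem would lose the corrections. We prove a bound for the
averaged resolvent in a sector wider than a half-plane. The bound is only
polynomial in $\log n$, but this is enough to carry an expansion to all
orders from the positive axis to a Hankel contour.

\section{Preliminary estimates for the Riccati chain}\label{sec:prelim}

From now on \eqref{eq:cramer} is assumed. It implies $|\Theta(t)|<1$ for
all $t\ne0$, and therefore
\begin{equation}\label{eq:cramer2}
    1-|\Theta(t)|\ge c\min(t^2,|t|^{-k_0}),\qquad t\ne0 .
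\end{equation}
Constants $c,C$ may change from line to line and never depend on $h$, $n$
or $x$. We take $h$ and $n$ large and put $\eps=e^{-h}$ and
$d=\log(2/\kappa)$, so that $|\xi_0|\le d$. A star marks quantities for the
reflected environment $\omega^*_x=1-\omega_{-x}$. It satisfies the same
assumptions, with $\sigma^*=\sigma$ and $\beta^*=-\beta$.

Let $\Pi$ be the transition matrix of the walk given $\omega$, and set
\[
    R:=(1+\eps-\Pi)^{-1}=\sum_{k\ge0}(1+\eps)^{-k-1}\Pi^k,
    \qquad q_\eps(x):=\eps\,\E R(0,x).
\]
Then $\sum_xq_\eps(x)=1$. Write $E^x_\omega$ for the expectation given
$\omega$ when the walk starts at $x$, and put
\[
    a_x:=E_\omega^x(1+\eps)^{-\tau_{x+1}},\qquad
    \bar a_x:=E_\omega^x(1+\eps)^{-\tau_{x-1}},\qquad
    Z_x:=\frac1{a_x}-1 .
\]
The strong Markov property gives
\begin{align}
    R(0,x)&=a_0\cdots a_{x-1}R(x,x),\qquad x\ge0,\label{eq:R0x}\\
    R(x,x)^{-1}&=\eps+(1-\omega_x)(1-a_{x-1})+\omega_x(1-\bar a_{x+1}),
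    \label{eq:Rxx}
\end{align}
and $(1+\eps)a_x=\omega_x+(1-\omega_x)a_{x-1}a_x$. The last identity reads
\begin{equation}\label{eq:riccati}
    Z_x=\eps(1+\rho_x)+\rho_x(1-a_{x-1})
       =\eps(1+\rho_x)+\rho_x\frac{Z_{x-1}}{1+Z_{x-1}} .
\end{equation}
In particular $\eps\le Z_x\le e^d$.

\begin{lemma}\label{lem:tail}
There is $c_1\in(0,\sigma^2]$ such that, for all $x\in\Z$,
\[
    q_\eps(x)\le Ce^{-c_1|x|/h^2},\qquad
    \pr(X_n=x)\le Ce^{-c_1|x|/L^2}.
\]
\end{lemma}
\begin{proof}
By reflection we may take $x\ge0$. By \eqref{eq:riccati},
$Z_i\ge\rho_ia_{i-1}Z_{i-1}$, so
\[
    a_j\cdots a_{j+k-1}\le\exp(d+h-\xi_{j+1}-\dots-\xi_{j+k}).
\]
Take $k=\lceil h^2\rceil$. By the central limit theorem the right-hand side
is at most $1/2$ with probability at least $c$. These events are independent
for $j=0,k,2k,\ldots$, and $a_i\le1$. Hence
$\E[a_0\cdots a_{x-1}]\le Ce^{-c_1x/h^2}$. The first bound follows from
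\eqref{eq:R0x} and $\eps R(x,x)\le1$. For the second, take $\eps=1/n$ in
$\pr(\tau_x\le n)\le(1+\eps)^n\E[a_0\cdots a_{x-1}]$.
\end{proof}

The sequence $Y_x:=h+\log Z_x$ is a stationary Markov chain on
$I:=[0,h+d]$. Let $\nu$ be the law of $Y_0$. The transition operator $T$ of
this chain and its killed version $K$ are
\[
    TF(y):=\E F(\Xi(y)),\qquad KF(y):=\frac{TF(y)}{1+e^{y-h}},
\]
where
\[
    \Xi(y):=\log\Bigl(1+\rho_0+\frac{\rho_0e^y}{1+e^{y-h}}\Bigr).
\]
The weight in $K$ equals $a_x$ at $y=Y_x$. Also $|\Xi(y)-y|\le C$ on $I$.

Near the two ends of $I$ we compare $\Xi$ with the maps
\[
    \Phi_-(y):=\log(\rho_0e^y+1+\rho_0),\qquad
    \Phi_+(y):=\log(\rho_0^{-1}e^y+\rho_0^{-1}).
\]
Both have the form $\Phi(y)=\log(Ae^y+B)$ and take values in
$J:=[-d,\infty)$. For either sign define
\[
    Pf:=\E f(\Phi),\qquad Df:=\E[\Phi'f(\Phi)],\qquad
    Qf(y):=\E f(y+\log A).
\]
We add the subscript $\pm$ only when it matters. Note that $(Pf)'=Df'$.
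For $y\in I$ one checks directly that
\[
    |\Xi(y)-\Phi_-(y)|\le e^{y-h},\qquad
    |h-\Xi(y)-\Phi_+(h-y)|\le Ce^{-y},
\]
and $\Phi_+'(h-y)=1/(1+e^{y-h})$. Let $F\in C^1(I)$ and
$\bar F(y):=F(h-y)$. Then the following hold up to errors
$O(e^{-h/2}\|F\|_{C^1(I)})$:
\begin{equation}\label{eq:ends}
\begin{aligned}
    TF(y)&\approx P_-F(y), & KF(y)&\approx P_-F(y),
        && 0\le y\le h/2,\\
    TF(y)&\approx P_+\bar F(h-y), & KF(y)&\approx D_+\bar F(h-y),
        && h/2\le y\le h+d .
\end{aligned}
\end{equation}

We next solve Poisson equations on the half-line. Let $\cS$ be the space of
smooth functions on $J$ for which all the norms
\[
    \|f\|_N:=\max_{k\le N}\sup_{y\in J}(1+|y|)^N|f^{(k)}(y)|
\]
are finite. Let $\cP$ consist of the sums of a polynomial and an element of
$\cS$, and write $[f]$ for the polynomial part of $f\in\cP$. We have
\[
    \Phi(y)=y+\log A+\delta(y),\qquad\Phi'(y)=e^{-\delta(y)},\qquad
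    \delta(y):=\log(1+BA^{-1}e^{-y}).
\]
The function $\delta$ and each of its derivatives are $O(e^{-y})$ on $J$.
So $P$ and $D$ act continuously on $\cS$. If $f$ is smooth on $\R$ and
$|f^{(k)}(y)|\le C_ke^{y/2}$ for $y\ge-2d$ and all $k$, then the mean value
theorem gives
\begin{equation}\label{eq:PQ}
    (P-Q)f\in\cS,\qquad(D-Q)f\in\cS,
\end{equation}
with each norm bounded linearly by finitely many of the $C_k$. In particular
$P$ and $D$ preserve $\cP$, and $[Pf]=[Df]=Q[f]$.

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Suppose that $f$ and all its derivatives are bounded on $J$,
and that $(z-P)f=g\in\cS$ with $|z|\le e$. Then
\begin{equation}\label{eq:cutoff}
    (z-Q)(\chi f)\ \text{ is a Schwartz function on }\R,
\end{equation}
and each of its seminorms is bounded linearly by finitely many of the
numbers $\|g\|_N$ and $\|f^{(k)}\|_\infty$. Indeed, it vanishes outside $J$,
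and on $J$ it equals $g-(z-P)((1-\chi)f)+(P-Q)(\chi f)$. The same holds with
$D$ in place of $P$.

\begin{lemma}\label{lem:green}
For $g\in\cS$ the series $Gg:=\sum_{k\ge0}D^kg$ converges pointwise and
solves $(1-D)Gg=g$. The function $Gg$ is the sum of a constant and an
element of $\cS$, and both depend linearly and continuously on $g$.
\end{lemma}
\begin{proof}
Let $W(y):=2-1/(y+2d+1)$ for $y\ge-2d$. Since $W'\le1\le W$, the function
$e^{-y}W(y)$ is nonincreasing. Hence, on $J$,
\[
    DW(y)=\E\bigl[e^{-\delta(y)}W(y+\log A+\delta(y))\bigr]\le QW(y).
\]
With $v=y+2d+1$, and using $\E\log A=0$,
\[
    W(y)-QW(y)=\E\frac{(\log A)^2}{v^2(v+\log A)}\ge c\,g_0(y),
    \qquad g_0(y):=(1+|y|)^{-3}.
\]
Telescoping gives $\sum_kD^kg_0\le W/c\le C$.

Let $\Phi_k$ be the composition of $k$ independent copies of $\Phi$, so that
$D^kg=\E[\Phi_k'g(\Phi_k)]$. The map $\Phi_k$ is again of the form
$\log(A'e^y+B')$ with $A',B'>0$. Therefore
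\begin{equation}\label{eq:logistic}
    0<\Phi_k'<1,\qquad\Phi_k''=\Phi_k'(1-\Phi_k').
\end{equation}
It follows that $|(D^kg)^{(j)}|\le C_j\|g\|_{j+3}D^kg_0$. So $f:=Gg$ is
smooth, solves the equation, and satisfies
$\|f^{(j)}\|_\infty\le C_j\|g\|_{j+3}$.

By \eqref{eq:cutoff}, $\tilde g:=(1-Q)(\chi f)$ is a Schwartz function. The
operator $Q$ is the Fourier multiplier $\Theta(\pm t)$, where
$\log A=\pm\xi_0$. By \eqref{eq:cramer2}, the function
$t^2/(1-\Theta(\pm t))$ is smooth and each of its derivatives grows at most
polynomially. Hence, as tempered distributions,
\[
    t^2\,\widehat{\chi f}=\frac{t^2}{1-\Theta(\pm t)}\,\widehat{\tilde g}.
\]
Thus $(\chi f)''$ is a Schwartz function depending continuously on $g$. The
difference between $\chi f(y)$ and $\int_y^\infty(v-y)(\chi f)''(v)\,dv$ is
affine and bounded on $J$, so it is constant. Since $(1-\chi)f\in\cS$, the
lemma follows.
\end{proof}

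\begin{lemma}\label{lem:poisson}
Let $g\in\cP$, and let $U$ be a polynomial with $(1-Q)U=[g]$.
\begin{enumerate}
\item[(a)] There is $f\in\cP$ such that $(1-D)f=g$ and $[f]-U$ is constant.
\item[(b)] There is $f\in\cP$ such that $(1-P)f=g$ and $[f]-U$ is a constant
multiple of $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) take $f=U+G(g-(1-D)U)$. For (b), apply (a) to $g'$ and $U'$. This
gives a solution $U'+\lambda+\eta$ with $\lambda$ constant and $\eta\in\cS$.
Put $f(y)=U(y)+\lambda y-\int_y^\infty\eta$. Since $(Pf)'=Df'$, the function
$(1-P)f-g$ is constant. Its polynomial part is
$(1-Q)(U+\lambda y)-[g]=0$, so it vanishes.
\end{proof}

We record two cases of (b). For $g\in\cS$ and $U=0$ we obtain
\begin{equation}\label{eq:Lambda}
    (1-P)f=g,\qquad f(y)=-\frac{2\Lambda}{\sigma^2}\,y+\eta(y),
    \qquad\eta\in\cS,
\end{equation}
where $\Lambda=\Lambda_\pm(g)$ and $\eta$ depend linearly and continuously
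on $g$. For $g=-\sigma^2$ and $U=y^2$ we obtain $V_\pm\in\cP$ with
\begin{equation}\label{eq:V}
    (1-P_\pm)V_\pm=-\sigma^2,\qquad D_\pm V_\pm'=V_\pm',\qquad
    [V_\pm]=y^2+2b_\pm y .
\end{equation}
By construction
$V'(y)/2=y+G((D-1)y)=\lim_k\E[\Phi_k'(y)\Phi_k(y)]$. So the limits in
\eqref{eq:b} exist, and $b=b_-+b_+$.

The next lemma joins two half-line solutions which agree away from the ends.

\begin{lemma}\label{lem:glue}
Let $U$ be smooth on $\R$, let $\eta_\pm\in\cS$, and put
\begin{gather*}
    f_-(y)=U(y)+\eta_-(y),\qquad f_+(y)=U(h-y)+\eta_+(y),\\
    F(y)=U(y)+\eta_-(y)+\eta_+(h-y),\qquad y\in I .
\end{gather*}
For $N\ge1$ let
$\mathcal E=e^{-h/2}\|U\|_{C^1(I)}+h^{-N}(\|\eta_-\|_N+\|\eta_+\|_N)$.
Then, up to errors $O(\mathcal E)$, the triple $(F,TF,KF)(y)$ equals
\begin{align*}
    &(f_-,P_-f_-,P_-f_-)(y)&&\text{if } 0\le y\le h/2,\\
    &(f_+,P_+f_+,D_+f_+)(h-y)&&\text{if } h/2\le y\le h+d .
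\end{align*}
\end{lemma}
\begin{proof}
We have $F-f_-=O(\mathcal E)$ on $[0,3h/4]$ and $\bar F-f_+=O(\mathcal E)$
on $[-d,3h/4]$. The maps $\Phi_\pm$ move points of $J$ by a bounded
distance. It remains to apply \eqref{eq:ends}.
\end{proof}

\begin{lemma}\label{lem:nu}
Let $g\in\cS$, and let $f$ be any solution of the form \eqref{eq:Lambda}
for $P=P_-$. Then, for every $N\ge1$,
\[
    \Bigl|\int g(y)\,\nu(dy)-\frac{\Lambda}{h+b}\Bigr|
    \le\frac{C_N}{h^N}\bigl(|\Lambda|+\|\eta\|_N+\|g\|_N\bigr).
\]
For $P=P_+$ the same bound holds with $g(h-y)$ in the integral.
\end{lemma}
\begin{proof}
Take $f_-=\Lambda V_-+\sigma^2(h+b)f$ and $f_+=\Lambda(V_+-h^2-2b_+h)$.
Then
\[
    [f_-](y)=\Lambda\bigl(y^2-2(h+b_+)y\bigr)=[f_+](h-y).
\]
Lemma~\ref{lem:glue} gives a function $F$ such that, on all of $I$,
\[
    (1-T)F=-\sigma^2\Lambda+\sigma^2(h+b)g
    +O\bigl(h^{1-N}(|\Lambda|+\|\eta\|_N+\|g\|_N)\bigr).
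\]
On $[h/2,h+d]$ we used $|g|\le Ch^{-N}\|g\|_N$. The left-hand side has zero
integral with respect to $\nu$, which proves the first claim. For the
second, exchange the two ends.
\end{proof}

The function $f(y)=-y$ satisfies $(1-P_+)f=\log(1+e^{-y})$, and it has
$\Lambda=\sigma^2/2$. Since $-\log a_0=\log(1+e^{Y_0-h})$,
Lemma~\ref{lem:nu} proves \eqref{eq:lyap}. It also gives
\begin{equation}\label{eq:bstar}
    b^*=b .
\end{equation}
Indeed, $\Pi$ is reversible with respect to the measure $\pi$ defined by
$\pi_x\omega_x=\pi_{x+1}(1-\omega_{x+1})$. The identity
$\pi_0R(0,1)=\pi_1R(1,0)$ reads
\[
    (1-\omega_1)\,a_0R(1,1)=\omega_0\,\bar a_1R(0,0).
\]
Take logarithms and expectations. Stationarity and $\E\xi_0=0$ give
$\E\log a_0=\E\log\bar a_1=\E\log a_0^*$. Now compare \eqref{eq:lyap} for
the two environments.

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

For $u\ge0$, the series $2\varphi(u)$ is the probability that a standard
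Brownian motion stays in $(-1,1)$ up to time $u$. The exit time has Laplace
transform $1/\cosh\sqrt{2s}$, which decays faster than any power on the
imaginary axis. So its density, extended by zero, is smooth on $\R$. Hence
$\varphi$ is smooth and all its derivatives vanish at $0$.

Let $\cK$ be the real linear span of the functions $u^i\varphi^{(j)}(u)$,
$0\le i\le j$, on $[0,\infty)$. It is stable under $\partial_u$ and
$u\partial_u$. If $\psi\in\cK$, then all derivatives of $\psi$ vanish at
$0$, and $\psi(u)=O(e^{-u})$ by \eqref{eq:kesten}.

The matrix $\Pi$ is a self-adjoint contraction of $\ell^2(\pi)$. Hence $R$
is holomorphic in $\eps\notin[-2,0]$, and for $x\ge0$
\begin{equation}\label{eq:crude}
    |R(0,x)|\le\frac{\sqrt{\pi_x/\pi_0}}{\dist(\eps,[-2,0])}
    \le\frac{e^{dx}}{\dist(\eps,[-2,0])}.
\end{equation}
So $q_\eps(x)$ is holomorphic there too. The theorem rests on two
propositions, one for real and one for complex $\eps$.

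\begin{proposition}\label{prop:real}
There are $\psi_0,\psi_1,\ldots\in\cK$ such that, for every $r\ge0$ and
$\eps=e^{-h}$, uniformly in $x\ge0$,
\[
    q_\eps(x)=\frac{\sigma^2}{h^2}\sum_{k=0}^r\frac1{h^k}\,
    \psi_k\Bigl(\frac{\sigma^2x}{h^2}\Bigr)+O(h^{-r-3}).
\]
Moreover, $\psi_0=\varphi$, $\psi_1=-2b(u\varphi)'-\beta(1+u)\varphi'$, and
\begin{equation}\label{eq:q0}
    q_\eps(0)=\frac{\sigma^2}{2(h+b)^2}+O(h^{-\infty}).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:sector}
Let $\mu:=250\sigma^2$. If $n$ is large, $0\le x\le L^3$,
$0<|\eps|\le n^{-1/2}$ and $|\arg\eps|\le5\pi/6$, then
\[
    |q_\eps(x)|\le Ce^{\mu x/L^2}.
\]
\end{proposition}

We first deduce Theorem~\ref{thm:1}. Fix $\alpha>0$ and an integer $M\ge1$.
Let $x\in n+2\Z$ with $0\le x\le\alpha L^2\log L$, and put
$u=\sigma^2x/L^2$. Define $\psi_{i,j}\in\cK$ and a polynomial in $z$ by
\begin{gather*}
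    \psi_{i,j}(u):=\frac1{j!}\,\partial_t^j
    \Bigl[(1+t)^{-2-i}\psi_i\bigl(u(1+t)^{-2}\bigr)\Bigr]_{t=0},\\
    \mathcal T(z):=\frac{\sigma^2}{L^2}\sum_{i+j\le M}
    \frac{\psi_{i,j}(u)}{L^{i+j}}\,z^j .
\end{gather*}
Since $\cK$ is stable under $u\partial_u$, each $t$-derivative of the
bracket is bounded for $u\ge0$ and $|t|\le1/2$. Consider
\[
    f(z):=q_{e^{-L-z}}(x)-\mathcal T(z),\qquad
    |\re z|\le5\log L,\quad|\im z|\le5\pi/6 .
\]
Proposition~\ref{prop:real} and Taylor's formula give $f(z)=O(L^{-M})$ for
real $z$. Proposition~\ref{prop:sector} gives $f(z)=O(L^{\mu\alpha})$ on the
whole rectangle.

We now use the two-constants theorem \cite[Section~4.3]{Ransford}. If $f$ is
holomorphic near a closed rectangle, $|f|\le m_1$ on it and
$|f|\le m_0\le m_1$ on one side, then
$|f(z)|\le m_0^{\varpi(z)}m_1^{1-\varpi(z)}$, where $\varpi(z)$ is the
harmonic measure of that side seen from $z$. Apply this to the rectangles
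$[t-1,t+1]\times[0,5\pi/6]$ and their mirror images, at points with real
part $t$. With an absolute constant $\varpi\in(0,1)$ we get
\begin{equation}\label{eq:twoconst}
    f(z)=O(L^{\mu\alpha-\varpi M}),\qquad
    |\re z|\le4\log L,\quad|\im z|\le2\pi/3 .
\end{equation}

Let $\mathcal H$ be the contour which comes from infinity along the ray
$\arg v=-2\pi/3$, follows the unit circle counterclockwise, and leaves along
the ray $\arg v=2\pi/3$. Let $\mathcal H_n$ be its part in $|v|\le L^4$.
In Cauchy's formula
\[
    \Pi^n(0,x)=\frac1{2\pi i}\oint\zeta^n(\zeta-\Pi)^{-1}(0,x)\,d\zeta
\]
we surround $[-1,1]$ by the two arcs $\pm(1+\mathcal H_n/n)$ and the two
horizontal segments joining their ends. On the segments
$|\zeta|^n\le e^{-L^4/4}$ and $\dist(\zeta,[-1,1])\ge1/n$. By
\eqref{eq:crude} they contribute $O(e^{-L^3})$. The walk has period two and
$x\in n+2\Z$, so the form under the integral is invariant under
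$\zeta\mapsto-\zeta$. The two arcs therefore contribute equally, and
\begin{equation}\label{eq:hankel}
    \pr(X_n=x)=\frac2{2\pi i}\int_{\mathcal H_n}
    \Bigl(1+\frac vn\Bigr)^nq_{v/n}(x)\,\frac{dv}v+O(e^{-L^3}).
\end{equation}

On $\mathcal H_n$ we have $(1+v/n)^n=e^v(1+O(L^8/n))$. By
\eqref{eq:twoconst} we may replace $q_{v/n}(x)$ by $\mathcal T(-\log v)$.
Extending the integral to $\mathcal H$ then costs $O(e^{-L^3})$. Hankel's
formula for $1/\Gamma(1+z)$, differentiated at $z=0$, gives
\[
    \frac1{2\pi i}\int_{\mathcal H}e^v(-\log v)^j\,\frac{dv}v=\gamma_j .
\]
Consequently
\begin{equation}\label{eq:almost}
    \pr(X_n=x)=\frac{2\sigma^2}{L^2}\sum_{k=0}^M\frac{\varphi_k(u)}{L^k}
    +O(L^{\mu\alpha-\varpi M}),\qquad
    \varphi_k:=\sum_{i+j=k}\gamma_j\psi_{i,j}\in\cK .
\end{equation}

Given $r$, take $c=c_1/2$ and $\alpha=(r+3)/c$. Then take $M\ge r$ with
$\varpi M-\mu\alpha\ge2r+6$. For $x\le\alpha L^2\log L$ we have
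$e^{-cx/L^2}\ge L^{-r-3}$, so \eqref{eq:almost} and
$\varphi_k(u)=O(e^{-u})$ imply \eqref{eq:thm1}. For larger $x$, both the
probability and the sum in \eqref{eq:thm1} are
$O(e^{-2cx/L^2})=O(L^{-r-3}e^{-cx/L^2})$, by Lemma~\ref{lem:tail}. Since
$\psi_{0,1}=-2(u\varphi)'$, formula \eqref{eq:phi1} holds for $u\ge0$.

For $x\le0$ apply this result to the reflected environment, and set
$\varphi_k(u):=\varphi_k^*(-u)$ for $u\le0$. The two definitions agree at
$u=0$, because both give the expansion of $\pr(X_n=0)$. All one-sided
derivatives vanish there, so $\varphi_k$ is smooth. Finally,
\eqref{eq:bstar} and $\beta^*=-\beta$ give \eqref{eq:phi1} for $u\le0$.
It remains to prove the two propositions.

\subsection{Proof of Proposition \ref{prop:real}}
We compute the generating function
\[
    \Delta(p):=\sum_{x\ge1}e^{-px}\bigl(q_\eps(x-1)-q_\eps(x)\bigr),
    \qquad p=h^{-2}+i\theta,\quad|\theta|\le\pi .
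\]
As $K$ is a contraction in the supremum norm on $I$, for these $p$ we have
\begin{equation}\label{eq:resolvent}
    \|(e^p-K)^{-1}\|\le(e^{h^{-2}}-1)^{-1}\le h^2 .
\end{equation}

\begin{lemma}\label{lem:source}
There is a real function $g\in\cS$, independent of $h$, such that, uniformly
in $\theta$,
\[
    \Delta(p)=\frac1{h+b}\int e^{y-h}\,(e^p-K)^{-1}g(y)\,\nu(dy)
    +O(h^{-\infty}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:R0x}, stationarity and $1-a_0=Z_0a_0$, for $x\ge1$,
\[
    q_\eps(x-1)-q_\eps(x)=\E\bigl[Z_0a_0\cdots a_{x-1}\,\eps R(x,x)\bigr]
    =\int e^{y-h}K^{x-1}g_h(y)\,\nu(dy).
\]
Here $g_h(Y_{x-1})$ is the conditional expectation of $a_{x-1}\eps R(x,x)$
given $\{\omega_j;j<x\}$. Thus
$\Delta(p)=\int e^{y-h}(e^p-K)^{-1}g_h\,d\nu$. By \eqref{eq:Rxx},
\[
    g_h(y)=\int\E\Bigl[\Bigl(1+\eps e^y+(1-\omega_0)e^y
    +\omega_0e^{v}\,\frac{1+\eps e^y}{1+\eps e^{v}}\Bigr)^{-1}\Bigr]\nu^*(dv).
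\]
The ratio of the expression under the expectation to
$(1+(1-\omega_0)e^y+\omega_0e^v)^{-1}$ lies between $(1+\eps e^y)^{-1}$ and
$1+\eps e^v$. So the two differ by at most $\eps/\kappa$, and
\[
    g_h(y)=\int H(y,v)\,\nu^*(dv)+O(\eps),\qquad
    H(y,v):=\E\frac1{1+(1-\omega_0)e^y+\omega_0e^v}.
\]
The function $H$ and each of its partial derivatives are $O(e^{-(y+v)/2})$
on $J^2$. Since $\Lambda_-^*$ is continuous, the function
$g(y):=\Lambda^*_-(H(y,\cdot))$ belongs to $\cS$. Lemma~\ref{lem:nu} and
\eqref{eq:bstar} give $g_h=g/(h+b)+O(h^{-\infty})$ uniformly on $I$. Now use
\eqref{eq:resolvent}.
\end{proof}

\begin{lemma}\label{lem:high}
Uniformly in $h^{-3/2}\le|\theta|\le\pi$, we have $\Delta(p)=O(h^{-\infty})$.
\end{lemma}
\begin{proof}
Let $f:=\sum_{k\ge0}e^{-p(k+1)}P_-^kg$, so that $(e^p-P_-)f=g$. By
\eqref{eq:logistic}, each derivative of $P_-^kg=\E g(\Phi_k)$ is bounded
uniformly in $k$. Hence $\|f^{(j)}\|_\infty\le C_jh^2$. By
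\eqref{eq:cutoff}, each Schwartz seminorm of $\tilde g:=(e^p-Q_-)(\chi f)$
is $O(h^2)$, and
\[
    \chi f(y)=\frac1{2\pi}\int_\R e^{ity}\,
    \frac{\widehat{\tilde g}(t)}{e^p-\Theta(t)}\,dt .
\]

Put $\varrho(t):=|e^p-\Theta(t)|\ge1-|\Theta(t)|$. The $N$-th derivative of
$1/(e^p-\Theta)$ is a linear combination of terms
\[
    \frac{\Theta^{(j_1)}\cdots\Theta^{(j_k)}}{(e^p-\Theta)^{k+1}},
    \qquad j_1+\dots+j_k=N,\quad j_i\ge1 .
\]
For $|t|\ge1$ these are $O(|t|^{k_0(N+1)})$ by \eqref{eq:cramer2}. For
$|t|\le1$ we have $t^2\le C\varrho$, and hence
\[
    ch^{-3/2}\le|e^p-1|\le\varrho+Ct^2\le C\varrho,\qquad
    |\Theta'(t)|\le C|t|\le C\varrho^{1/2}.
\]
As $\varrho$ is bounded, $|\Theta^{(j)}|\le C_j\varrho^{1-j/2}$ for every
$j\ge1$. So each term is $O(\varrho^{-1-N/2})=O(h^{3/2+3N/4})$. Integrating
by parts $N$ times, we obtain
\[
    |f(y)|\le C_Nh^{7/2+3N/4}y^{-N},\qquad y\ge1 .
\]
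Thus $f=O(h^{-\infty})$ on $[h/4,\infty)$.

It follows that $(e^p-K)f-g=O(h^{-\infty})$ on $I$. On $[0,h/2]$ this is
\eqref{eq:ends}, and on the rest of $I$ each of $f$, $Kf$ and $g$ is
$O(h^{-\infty})$. By \eqref{eq:resolvent},
$(e^p-K)^{-1}g=f+O(h^{-\infty})$. Since $e^{y-h}f(y)=O(h^{-\infty})$
uniformly on $I$, Lemma~\ref{lem:source} gives the claim.
\end{proof}

For small $p$ the equation
\[
    \log\E e^{z\xi_0}
    =\frac{\sigma^2z^2}2+\frac{\beta\sigma^2z^3}2+O(z^4)=p
\]
has two small roots $z=m\pm\ell$. Being symmetric in the roots, $m$ and
$\ell^2$ are analytic in $p$. They have real Taylor coefficients, and
\begin{equation}\label{eq:ml}
    m=-\frac{\beta p}{\sigma^2}+O(p^2),\qquad
    \ell^2=\frac{2p}{\sigma^2}+O(p^2).
\end{equation}

\begin{lemma}\label{lem:low}
Let $M\ge4$. There are functions $\mathsf n(p)$ and $\mathsf b(p)$, analytic
at $0$ and independent of $h$, such that, uniformly in
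$|\theta|\le h^{-3/2}$,
\[
    \Delta(p)=\frac{\mathsf n(p)\,e^{mh}}
    {(h+b)^2\bigl(\cosh\ell h+\mathsf b(p)\,\ell\sinh\ell h\bigr)}
    +O(h^{-M}).
\]
Their Taylor coefficients are real, and those of order less than $M$ do not
change when $M$ is increased. Moreover, $\mathsf b(0)=b+\beta/2$.
\end{lemma}
\begin{proof}
The functions
\[
    \sC_\pm(y):=e^{\mp my}\cosh\ell y,\qquad
    \sS_\pm(y):=e^{\mp my}\,\frac{\sinh\ell y}\ell
\]
are annihilated by $e^p-Q_\pm$. They are power series in $p$ whose
coefficients are real polynomials in $y$. At $p=0$ they equal $1$ and $y$.

We first construct formal power series in $p$, namely
$\lambda_1,\lambda_2,\lambda_3$ with real coefficients and $f^1,f^2,f^3$
with coefficients in $\cP$, such that
\begin{equation}\label{eq:formal}
\begin{aligned}
    (e^p-P_-)f^1&=g, &\qquad [f^1]&=\lambda_1\sS_-,\\
    (e^p-P_-)f^2&=0, & [f^2]&=\sC_-+\lambda_2\sS_-,\\
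    (e^p-D_+)f^3&=0, & [f^3]&=\sS_++\lambda_3\sC_+ .
\end{aligned}
\end{equation}
Consider one line of \eqref{eq:formal}, and suppose that the coefficients of
order less than $j$ have been found. The coefficient $f_j$ of $p^j$ must
solve a Poisson equation for $P_-$ or $D_+$. Its right-hand side is
$-\sum_{i=1}^jf_{j-i}/i!$, plus $g$ in the first line when $j=0$. Let $U_j$
be the coefficient of $p^j$ in the prescribed polynomial part, computed with
the $j$-th coefficient of $\lambda$ set to zero. Since $e^p-Q$ annihilates
$\sC$ and $\sS$, we have $(1-Q)U_j=-\sum_{i=1}^j[f_{j-i}]/i!$. So
Lemma~\ref{lem:poisson} provides $f_j$. The difference $[f_j]-U_j$ is a
multiple of $y$ in the first two lines and a constant in the third. We take
this multiple, or this constant, as the $j$-th coefficient of $\lambda$.
This completes the induction.

By \eqref{eq:V} we can start with $f^2_0=1$, $f^2_1=V_-/\sigma^2$ and
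$f^3_0=V_+'/2$. By \eqref{eq:ml},
$\sC_-=1+p(y^2-\beta y)/\sigma^2+O(p^2)$. Therefore
\begin{equation}\label{eq:lambdas}
    \lambda_2=\frac{2b_-+\beta}{\sigma^2}\,p+O(p^2),\qquad
    \lambda_3=b_++O(p).
\end{equation}

Now truncate the series $\lambda_i$ and the $\cS$-parts of the $f^i$ after
$p^M$, and leave $\sC_\pm$ and $\sS_\pm$ intact. We keep the same notation
for the resulting functions. The residuals in the three equations
\eqref{eq:formal} are analytic in $p$ and vanish to order $M+1$ at $p=0$.
By \eqref{eq:PQ} they are bounded uniformly in $y\in J$ and $p$ in a fixed
small disc. By the Schwarz lemma they are $O(|p|^{M+1})$ uniformly on $J$.

We glue $f_-=f^1+\mathcal Af^2$ and $f_+=\mathcal Bf^3$. For this we need
\[
    U(y):=\mathcal A\sC_-(y)+(\lambda_1+\mathcal A\lambda_2)\sS_-(y)
    =\mathcal B(\sS_++\lambda_3\sC_+)(h-y).
\]
After division by $e^{my}$, both sides solve the equation $v''=\ell^2v$. So
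it suffices to match values and derivatives at $y=0$. This gives
\begin{gather*}
    \mathcal A=\mathcal Be^{-mh}
    \Bigl(\frac{\sinh\ell h}\ell+\lambda_3\cosh\ell h\Bigr),\\
    \mathcal B=\frac{-\lambda_1e^{mh}}
    {(1+\lambda_2\lambda_3)(\cosh\ell h+\mathsf b\,\ell\sinh\ell h)},
    \qquad
    \mathsf b:=\frac{\lambda_3+\lambda_2/\ell^2}{1+\lambda_2\lambda_3}.
\end{gather*}
By \eqref{eq:ml} and \eqref{eq:lambdas}, $\mathsf b$ is analytic at $0$ and
$\mathsf b(0)=b+\beta/2$.

For $|\theta|\le h^{-3/2}$ choose $\ell$ with $\re\ell>0$. Then
$\re\ell\ge c/h$, $|\ell|\le Ch^{-3/4}$ and $|m|h\le C$. Hence
$|\cosh\ell h|\ge c$ and $|\tanh\ell h|\le C$, so that
\[
    |\mathcal B|\le C,\qquad|\mathcal A|\le Ch,\qquad
    \|U\|_{C^1(I)}\le\exp(Ch^{1/4}).
\]
The function $F$ of Lemma~\ref{lem:glue} therefore satisfies
\[
    \sup_I|(e^p-K)F-g|\le Ch|p|^{M+1}+O(h^{-\infty})=O(h^{-3M/2}).
\]
By \eqref{eq:resolvent} and $M\ge4$, we get $(e^p-K)^{-1}g=F+O(h^{-M})$.

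The term $e^{y-h}\eta_-(y)$ is $O(h^{-\infty})$ uniformly on $I$. The
function $e^{-y}f^3(y)$ is bounded for $y\in J$ and $p$ in a fixed small
disc, so it can be expanded in $p$ uniformly in $y$. Hence, on $I$,
\[
    e^{y-h}F(y)=\mathcal B\sum_{j=0}^Mp^je^{y-h}f^3_j(h-y)+O(h^{-M}).
\]
Each function $e^{-y}f_j^3(y)$ lies in $\cS$. Lemmas~\ref{lem:nu}
and~\ref{lem:source} now give the claim, with
\[
    \mathsf n(p):=-\frac{\lambda_1}{1+\lambda_2\lambda_3}
    \sum_{j=0}^Mp^j\Lambda_+(e^{-y}f^3_j).\qedhere
\]
\end{proof}

We are ready to invert the generating function. For $x\ge0$,
\begin{equation}\label{eq:invert}
    q_\eps(0)-q_\eps(x)=\frac1{2\pi i}\int_{h^{-2}-i\pi}^{h^{-2}+i\pi}
    \frac{e^{px}\Delta(p)}{1-e^{-p}}\,dp .
\end{equation}
Fix $M\ge4$ and let $0\le x\le x_h:=\lfloor\frac M2h^2\log h\rfloor$. On the
path of integration $|e^{px}/(1-e^{-p})|\le Ch^{2+M/2}$. Define
\[
    \Psi(s,t):=\frac p{1-e^{-p}}\cdot
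    \frac{\mathsf n(p)\,e^{m/t}}
    {(1+bt)^2\bigl(\cosh(\ell/t)+\mathsf b(p)\,\ell\sinh(\ell/t)\bigr)},
    \qquad p=\sigma^2st^2 .
\]
With $u=\sigma^2x/h^2$, Lemmas~\ref{lem:high} and~\ref{lem:low} turn
\eqref{eq:invert} into
\begin{equation}\label{eq:invert2}
    q_\eps(0)-q_\eps(x)=\frac1{2\pi ih^2}\int e^{su}\,\Psi(s,1/h)\,
    \frac{ds}s+O(h^{2-M/2}).
\end{equation}
The integral is over $\re s=\sigma^{-2}$, $|\im s|\le\sigma^{-2}h^{1/2}$.

Put $w=\sqrt{2s}$. On the line $\re s=\sigma^{-2}$ we have
$\re w\ge|s|^{1/2}\ge1/\sigma$. By \eqref{eq:ml} we can write
$\ell/t=w+w\,\mathsf l(p)$, where $\mathsf l$ is analytic and
$\mathsf l(0)=0$. Let $t$ be complex with $|t|\le\delta_0/|s|$. Then $p$,
$m/t$, $w\,\mathsf l(p)$ and $\ell$ are all $O(\delta_0)$. So, for a small
fixed $\delta_0$, the function $\Psi(s,\cdot)$ is analytic in this disc and
bounded there by $Ce^{-|s|^{1/2}}$. On the path in \eqref{eq:invert2} we
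have $1/h\le\delta_0/(2|s|)$. Cauchy's estimates give
\begin{equation}\label{eq:taylor}
    \Psi(s,1/h)=\sum_{k=0}^M\frac{\Psi_k(s)}{h^k}
    +O\Bigl(\frac{|s|^{M+1}e^{-|s|^{1/2}}}{h^{M+1}}\Bigr),
\end{equation}
and $|\Psi_k(s)|\le C|s|^ke^{-|s|^{1/2}}$ on the whole line. The function
$\Psi_k$ involves only the Taylor coefficients of $\mathsf n$ and
$\mathsf b$ of order at most $k/2$. So it does not depend on $M\ge k$.

Let $\vartheta:=w\tanh w$. By the addition formulas,
\begin{align*}
    \frac{\cosh(\ell/t)}{\cosh w}
      &=\cosh(w\mathsf l)+\vartheta\,\frac{\sinh(w\mathsf l)}w,\\
    \frac{\ell\sinh(\ell/t)}{\cosh w}
      &=t(1+\mathsf l)\bigl(\vartheta\cosh(w\mathsf l)
        +w\sinh(w\mathsf l)\bigr).
\end{align*}
It follows that $\Psi_k(s)\cosh w$ is a real polynomial in $s$ and
$\vartheta$. In particular, by \eqref{eq:ml},
\begin{equation}\label{eq:Psi01}
    \Psi_0=\frac{\mathsf n(0)}{\cosh w},\qquad
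    \Psi_1=-\bigl(2b+\beta s+(b+\beta/2)\vartheta\bigr)\Psi_0 .
\end{equation}

For $\psi\in\cK$ put $\cL\psi(s):=-\int_0^\infty e^{-su}\psi'(u)\,du$. Then
\begin{equation}\label{eq:laplace}
    \cL\varphi=\frac1{2\cosh w},\qquad\cL(\psi')=s\cL\psi,\qquad
    \cL(u\psi')=-s\partial_s\cL\psi .
\end{equation}
Furthermore,
\[
    2s\partial_s\frac{\vartheta^j}{\cosh w}
    =\frac{j\vartheta^j+2js\vartheta^{j-1}-(j+1)\vartheta^{j+1}}{\cosh w}.
\]
By induction on $j$, every function $s^i\vartheta^j/\cosh w$ lies in
$\cL\cK$. Thus $\Psi_k=\sigma^2\cL\psi_k$ for some $\psi_k\in\cK$.

Insert \eqref{eq:taylor} into \eqref{eq:invert2} and extend the integral to
the whole line, at a cost of $O(h^{-\infty})$. The inverse Laplace transform
of $\cL\psi(s)/s$ is $\psi(0)-\psi(u)$. Hence the difference
\[
    e(x):=q_\eps(x)-\frac{\sigma^2}{h^2}\sum_{k=0}^M\frac1{h^k}\,
    \psi_k\Bigl(\frac{\sigma^2x}{h^2}\Bigr)
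\]
satisfies $e(x)-e(0)=O(h^{2-M/2})$ for $0\le x\le x_h$. By
Lemma~\ref{lem:tail}, $e(x)=O(h^{-c_1M/2})$ for $x\ge x_h$. Comparing the two
bounds at $x=x_h$, we get
\[
    \sup_{x\ge0}|e(x)|=O(h^{2-M/2}+h^{-c_1M/2}).
\]
Since $M$ is arbitrary, the expansion in the proposition follows.

It remains to identify the coefficients. By \eqref{eq:Psi01},
$\psi_0=2\sigma^{-2}\mathsf n(0)\varphi$. As $\varphi(0)=1/2$, we have
$\mathsf n(0)=\lim h^2q_\eps(0)$, and so $\mathsf n^*(0)=\mathsf n(0)$. Sum
the expansion with $r=0$, for both environments, over $|x|\le h^{5/2}$, and
use Lemma~\ref{lem:tail} for the other $x$. Since $\sum_xq_\eps(x)=1$ and
$\int\varphi=1$, we obtain $\mathsf n(0)=\sigma^2/2$ and $\psi_0=\varphi$.
By \eqref{eq:laplace}, $\vartheta\,\cL\varphi=2\cL(u\varphi')$. So
\eqref{eq:Psi01} gives
\[
    \psi_1=-2b\varphi-\beta\varphi'-(2b+\beta)u\varphi',
\]
which is the stated formula. Finally, $\sigma^2\psi_k(0)=\Psi_k(0)$ and
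$\Psi(0,t)=\sigma^2/(2(1+bt)^2)$. This proves \eqref{eq:q0}.\qed

\subsection{Proof of Proposition \ref{prop:sector}}
We may take $x\ge1$, since $|\eps R(x,x)|\le2$ in the sector for every $x$,
by the spectral theorem.

The number $a_j/\omega_j$ is the $(j,j)$ entry of the resolvent of $\Pi$
restricted to $(-\infty,j]$. So
$a_j=\int(\eps+\lambda)^{-1}\,\mathsf m_j(d\lambda)$ for a finite positive
measure $\mathsf m_j$ on $[0,2]$. Since $a_j\le1$ for all $\eps>0$, we have
$\int\lambda^{-1}\,\mathsf m_j(d\lambda)\le1$. The formula
\[
    1-a_j=\Bigl(1-\int\frac{\mathsf m_j(d\lambda)}\lambda\Bigr)
    +\int\frac\eps{\eps+\lambda}\,\frac{\mathsf m_j(d\lambda)}\lambda
\]
shows that $1-a_j$ lies in the convex cone spanned by $1$ and $\eps$. As
$\cos(5\pi/12)>1/4$, it follows that
\begin{equation}\label{eq:cone}
    |1+(1-a_j)t|\ge\tfrac14\bigl(1+|1-a_j|\,t\bigr),\qquad t\ge0 .
\end{equation}
Identity \eqref{eq:R0x} extends analytically to the sector. Hence
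\begin{equation}\label{eq:qa}
    |q_\eps(x)|\le2\,\E|a_0\cdots a_{x-1}| .
\end{equation}

Put $l_0=0$ and
\[
    l_{k+1}:=\min\{j>l_k:\ |\xi_{l_k}+\dots+\xi_{j-1}|\ge L/5\}.
\]
These points cut $[0,x)$ into $\mathcal N:=\min\{k:l_k\ge x\}$ blocks, the
last of which ends at $x$. We claim that, for $n$ large, every block
$[l,l')$ satisfies
\begin{equation}\label{eq:block}
    |a_l\cdots a_{l'-1}|\le5 .
\end{equation}
Define $v_{l-1}=a_{l-1}$, $v_l=1$ and
\[
    v_{j+1}-v_j=\rho_j(v_j-v_{j-1})+\eps(1+\rho_j)v_j,\qquad j\ge l .
\]
For $\eps>0$, \eqref{eq:riccati} gives $v_ja_l\cdots a_{j-1}=1$. By analytic
continuation this holds in the whole sector. Solving the recursion, we find
\[
    v_j=1+(1-a_{l-1})\sum_{l\le k<j}\rho_l\cdots\rho_k
    +\eps\sum_{l\le i\le k<j}\rho_{i+1}\cdots\rho_k(1+\rho_i)v_i .
\]
Inside a block each product of the $\rho$'s is at most $Cn^{2/5}$, and
$l'-l\le L^3$. So for $j\le l'$ the last term has modulus at most
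$Cn^{-1/10}L^6\max_{l\le i\le l'}|v_i|$. Put
\[
    \bar v:=1+|1-a_{l-1}|\sum_{l\le k<l'}\rho_l\cdots\rho_k .
\]
For $n$ large, independently of $\omega$, we obtain first
$\max_{l\le i\le l'}|v_i|\le2\bar v$. Then \eqref{eq:cone} gives
$|v_{l'}|\ge\bar v/4-\bar v/20\ge1/5$. This is \eqref{eq:block}.

The differences $l_{k+1}-l_k$ are independent and identically distributed.
By Kolmogorov's inequality, $\pr(l_1\le tL^2)\le25\sigma^2t$ for all $t>0$.
Hence $\E e^{-\mu l_1/L^2}\le25\sigma^2/\mu=1/10$, and
\[
    \pr(\mathcal N>k)=\pr(l_k<x)\le10^{-k}e^{\mu x/L^2}.
\]
By \eqref{eq:qa} and \eqref{eq:block},
\[
    |q_\eps(x)|\le2\,\E5^{\mathcal N}
    \le2\sum_{k\ge0}5^{k+1}\pr(\mathcal N>k)\le20\,e^{\mu x/L^2}.
\]
The proposition, and with it Theorem~\ref{thm:1}, is proved.\qed

\section{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}\label{sec:proof23}

\begin{proof}[Proof of Theorem \ref{thm:2}]
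By \eqref{eq:q0}, for real $z$ with $|z|\le5\log L$,
\[
    q_{e^{-L-z}}(0)=\frac{\sigma^2}2\sum_{j=0}^M
    \frac{(j+1)(-z)^j}{(L+b)^{j+2}}+O(L^{-M}).
\]
So \eqref{eq:twoconst} holds for $x=0$ with this polynomial in place of
$\mathcal T$. Insert it into \eqref{eq:hankel}. As before, each power $z^j$
is replaced by $2\gamma_j$. Taking $M$ large gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Sum \eqref{eq:thm1} with $r=1$ over $x\in n+2\Z$, $x\le uL^2/\sigma^2$. The
remainders add up to $O(L^{-2})$. The main terms are Riemann sums with mesh
$2\sigma^2/L^2$ for integrable functions of bounded variation. They
therefore equal $\int_{-\infty}^u(\varphi+\varphi_1/L)+O(L^{-2})$, uniformly
in $u$. Integration by parts gives
\[
    \int_{-\infty}^u(1+|v|)\varphi'(v)\,dv
    =(1+|u|)\varphi(u)+\mathcal F(-|u|),
\]
and \eqref{eq:thm3} follows from \eqref{eq:phi1}.

For the moments, multiply \eqref{eq:thm1} by $(\sigma^2x/L^2)^j$ and sum over
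$x\in n+2\Z$. The remainders add up to $O(L^{-r-1})$. Each
$u^j\varphi_k(u)$ is a Schwartz function. By the Poisson summation formula,
its Riemann sum differs from its integral by $O(L^{-\infty})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
J.~Chave and E.~Guitter.
Statistical and dynamical properties of the discrete Sinai model at finite
times.
\emph{J. Phys. A}, 32, 1999. arXiv:cond-mat/9809087.

\bibitem{CGGH}
O.~Collin, G.~Giacomin, R.~L. Greenblatt, and Y.~Hu.
On the Lyapunov exponent for the random field Ising transfer matrix, in the
critical case.
arXiv:2501.08797, 2025.

\bibitem{CD}
A.~Comtet and D.~S. Dean.
Exact results on Sinai's diffusion.
\emph{J. Phys. A}, 31, 1998. arXiv:cond-mat/9809111.

\bibitem{DSS}
J.~De~Moor, C.~Sadel, and H.~Schulz-Baldes.
Footprint of a topological phase transition on the density of states.
arXiv:2303.09816, 2023.

\bibitem{DTW}
D.~Denisov, A.~Tarasov, and V.~Wachtel.
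Expansions for random walks conditioned to stay positive.
arXiv:2401.09929, 2024.

\bibitem{DH}
B.~Derrida and H.~J. Hilhorst.
Singular behaviour of certain infinite products of random $2\times2$
matrices.
\emph{J. Phys. A}, 16:2641--2654, 1983.

\bibitem{Devulder}
A.~Devulder.
Annealed local limit theorem for Sinai's random walk in random environment.
arXiv:2309.13020, 2023.

\bibitem{Dyson}
F.~J. Dyson.
The dynamics of a disordered linear chain.
\emph{Phys. Rev.}, 92:1331--1338, 1953.

\bibitem{GGT}
X.~Geng, M.~Gradinaru, and S.~Tindel.
A coupling between random walks in random environments and Brox's diffusion.
arXiv:2410.17776, 2024.

\bibitem{GG}
G.~Giacomin and R.~L. Greenblatt.
Lyapunov exponent for products of random Ising transfer matrices: the
balanced disorder case.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 19:701--728, 2022.

\bibitem{Golosov}
A.~O. Golosov.
On limiting distributions for a random walk in a critical one-dimensional
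random environment.
\emph{Russian Math. Surveys}, 41(2):199--200, 1986.

\bibitem{Kesten}
H.~Kesten.
The limit distribution of Sinai's random walk in random environment.
\emph{Physica A}, 138:299--309, 1986.

\bibitem{KV}
M.~Kotowski and B.~Vir\'ag.
Dyson's spike for random Schroedinger operators and Novikov--Shubin
invariants of groups.
\emph{Comm. Math. Phys.}, 352:905--933, 2017.

\bibitem{Ransford}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{Sinai}
Ya.~G. Sinai.
The limiting behavior of a one-dimensional random walk in a random medium.
\emph{Theory Probab. Appl.}, 27(2):256--268, 1983.

\bibitem{Tarasov}
A.~Tarasov.
Asymptotic expansions for random walks conditioned to stay positive with
arbitrary endpoints.
arXiv:2610.33612, 2026.

\end{thebibliography}
\end{document}
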